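\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\mm}{\mathcal M}
\newcommand{\ff}{\mathcal F}
\newcommand{\kkk}{\mathbb K}
\newcommand{\rrr}{\mathbb R}
\newcommand{\ccc}{\mathbb C}
\newcommand{\hhh}{\mathbb H}
\newcommand{\sss}{\mathbb S}
\newcommand{\kh}{\mathbb{KH}}
\newcommand{\rh}{\mathbb{RH}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Scal}{\operatorname{Scal}}

\begin{document}

\title{A short proof of the convergence of nonhomogeneous expanding flows in hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:} Pipoli \cite{Pi3} proved that star-shaped mean convex hypersurfaces of the real, complex and quaternionic hyperbolic spaces, Hopf invariant in the last two cases, expand forever under a class of nonhomogeneous curvature flows. The rescaled metrics converge to a conformal multiple of the standard Riemannian or sub-Riemannian metric of the sphere, and the limit need not have constant scalar curvature. We give a short proof which treats the three spaces together. A change of time turns the whole flow into a uniformly parabolic equation on a bounded interval. Long time existence and convergence then follow from the same estimate, and the examples follow from the maximum principle. The convexity assumption on the speed is not needed.}

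\section{Introduction}

Chen, Guo and Tu \cite{CGT} introduced a class of nonhomogeneous variants of the inverse mean curvature flow, and showed that they make star-shaped mean convex hypersurfaces of the Euclidean space asymptotically round. Pipoli \cite{Pi3} studied these flows in hyperbolic spaces, where the limit may fail to be round, or even Riemannian. Our purpose is to give a simpler proof of his theorem.

Let $\kkk\in\{\rrr,\ccc,\hhh\}$. We consider embeddings $F:\mm\times[0,T)\to\kh^n$ which move by
\begin{equation}\label{flow}
\frac{\partial F}{\partial t}=\frac1{\psi(H)}\,\nu .
\end{equation}
Here $\nu$ is the outer unit normal, $H$ is the mean curvature, and $\psi\in C^0([0,\infty))\cap C^2((0,\infty))$ satisfies
\begin{equation}\label{cond}
\psi(0)=0,\qquad 0<x\psi'(x)\le\psi(x)\quad\text{for all }x>0 .
\end{equation}
These are conditions i) and ii) of \cite{Pi3}. We do not assume condition iii), the convexity of $1/\psi$. Set
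\[
a=\dim_\rrr\kkk-1,\qquad m=(a+1)n-1,\qquad N=m+a .
\]
Let $\sigma$ be the round metric of $\sss^m\subset\kkk^n$. For $\kkk\ne\rrr$, the Hopf action of $\sss^a$ splits $T\sss^m$ into a vertical part $\mathcal V$ and a horizontal part $\mathcal H$. For $\kkk=\rrr$ we put $\mathcal V=0$ and $\mathcal H=T\sss^m$, and $\sss^a$-invariance is an empty condition. In all cases $\sigma_\kkk=\sigma|_{\mathcal H}$. Mean convex means $H>0$.

\begin{Theorem}\label{main}
Let $n\ge3$ if $\kkk=\rrr$, and $n\ge2$ otherwise. Let $\mm_0\subset\kh^n$ be a smooth, closed, star-shaped, mean convex, $\sss^a$-invariant hypersurface. Denote by $\mm_t$ its evolution by \eqref{flow}, with $\psi$ as in \eqref{cond}, by $g_t$ the induced metric, and put $\tilde g_t=|\mm_t|^{-2/N}g_t$. Then:
\begin{itemize}
\item[(1)] star-shapedness, mean convexity and $\sss^a$-invariance are preserved;
\item[(2)] the flow exists for all $t>0$;
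\item[(3)] $\tilde g_t$ converges to $\tilde g_\infty=e^{2f}\sigma_\kkk$ for an $\sss^a$-invariant function $f\in C^3(\sss^m)$, and both $f$ and the convergence are smooth as soon as $\psi$ is smooth near $N$;
\item[(4)] for infinitely many $\mm_0$ the scalar curvature of $\tilde g_\infty$ is not constant. This is the Riemannian, Webster or quaternionic contact scalar curvature according as $\kkk=\rrr$, $\ccc$ or $\hhh$.
\end{itemize}
\end{Theorem}

For $\kkk\neq\rrr$, convergence means that $\tilde g_t$ converges on $\mathcal H$, while the length of every other vector tends to infinity.

This recovers Theorem 1.1 of \cite{Pi3}, with the role of the regularity of $\psi$ made explicit. That paper lists only $\psi\in C^2$ among its hypotheses, but it deals with smooth flows, and its Lemma 4.3 differentiates the equation arbitrarily often. The flows can all be smooth only if $\psi$ is smooth near $N$ (Remark \ref{reg}), so in that setting (3) gives a smooth $f$. For the remaining $C^2$ speeds we claim only $f\in C^3$.

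For the inverse mean curvature flow, the theorem is due to Gerhardt \cite{Ge2}, Ding \cite{Di} and Hung and Wang \cite{HW} in $\rh^n$, and to Pipoli \cite{Pi1,Pi2} in the other two spaces. Scheuer \cite{Sc} treated powers of homogeneous speeds in $\rh^n$. The proof in \cite{Pi3} improves the decay rates in several rounds and bounds the second fundamental form through its evolution equation. Its examples require two different masses, their evolution, a gradient estimate for the second fundamental form, and the classification of the solutions of three Yamabe equations. Three observations replace these steps.
\begin{itemize}
\item The function which describes $\mm_t\subset\kh^n$ also describes a tube in the \emph{real} hyperbolic space $\rh^{N+1}$ with the same mean curvature. So the curvature tensor of $\kh^n$ is never needed.
\item In the time $s=1-e^{-2t/\psi(N)}$, the rescaled equation is uniformly parabolic and has no singularity at $s=1$. So the estimate which continues the flow also proves that it converges.
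\item A flow which starts far from the origin has very little time $s$ left. So its limit is close to its initial profile, which is arbitrary.
\end{itemize}
The a priori estimates use only the maximum principle and classical linear theory.

Several ingredients are borrowed. The graph function $\varphi$, and the use of the differentiated equation to bound the gradient and the speed, come from \cite{Ge2,Sc,Pi3}. Adding a multiple of $|\nabla u|^2$ to bound a time derivative is the classical Bernstein technique, see \cite{LSU}. Estimating the H\"older norm of the speed and then treating each time slice as an elliptic problem follows Andrews \cite{An}; here this also yields the $C^2$ bound. The initial data in (4) are of the type used by Neves \cite{Ne} and in \cite{HW}.

Section \ref{pre} reduces the flow to a scalar equation and lists the results that we quote. Part (1) of Theorem \ref{main} is proved in Section \ref{1st}, part (2) in Section \ref{2nd}, and parts (3) and (4) in Section \ref{conv}.

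\section{Preliminaries}\label{pre}

After multiplying $\psi$ and $t$ by a constant we may assume $\psi(N)=1$. We write $\Phi=1/\psi$, so that
\begin{equation}\label{Phi}
\Phi(N)=1,\qquad \Phi'<0,\qquad \Phi(x)+x\Phi'(x)\ge0,\qquad \lim_{x\to0}\Phi(x)=\infty .
\end{equation}
The operators $\nabla$, $\dv$, $\Delta$ and all indices refer to $\sigma$. The letters $c,C$ denote positive constants which may depend on $\psi$ and $\mm_0$, but not on time.

\subsection{Metrics on the sphere}

For an $\sss^a$-invariant function $f\in C^2(\sss^m)$, the scalar curvature of $e^{2f}\sigma_\kkk$, in the sense of Theorem \ref{main} (4), is
\begin{equation}\label{scal}
\Scal_f=\kappa\, e^{-2f}\Big(\kappa_0-\Delta f-\frac{N-2}2|\nabla f|^2\Big),
\end{equation}
where $\kappa,\kappa_0>0$ depend only on $\kkk$ and $n$. For $\kkk=\rrr$ this is the usual formula for a conformal change. For $\kkk=\ccc$ \cite{JL} and $\kkk=\hhh$ \cite[Section 1]{IMV} it is the transformation law
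\[
-\kappa'\Delta_{\mathcal H}w+\Scal_0w=\Scal_f\,w^{\frac{N+2}{N-2}},\qquad w=e^{\frac{N-2}2f},
\]
in which $\kappa'$ and $\Scal_0$ are positive constants. Indeed, the sub-Laplacian $\Delta_{\mathcal H}$ agrees with $\Delta$ on invariant functions.

\begin{Lemma}\label{yam}
If $\Scal_f$ is constant, then $\Delta f\le\kappa_0$ everywhere.
\end{Lemma}
\begin{proof}
By \eqref{scal} at a maximum point of $f$, the constant is positive. Since $N\ge2$, \eqref{scal} now gives the claim.
\end{proof}

\subsection{Geometry of hyperbolic spaces}

In polar coordinates the metric of $\kh^n$ is $d\rho^2+\sinh^2\!\rho\,(\sigma|_{\mathcal H}+\cosh^2\!\rho\;\sigma|_{\mathcal V})$. Put $r=-\log\tanh(\rho/2)$, so that $\sinh r=1/\sinh\rho$, $\coth r=\cosh\rho$, and infinity is at $r=0$. The metric becomes
\begin{equation}\label{gbar}
\bar g=\frac{dr^2+\sigma|_{\mathcal H}+\coth^2\!r\;\sigma|_{\mathcal V}}{\sinh^2r}.
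\end{equation}
On $(0,\infty)\times\sss^m\times\rh^a$, where $\rh^0$ is a point, we also consider
\begin{equation}\label{gstar}
g^*=\frac{dr^2+\sigma}{\sinh^2r}+\coth^2\!r\;g_{\rh^a}=d\rho^2+\sinh^2\!\rho\;\sigma+\cosh^2\!\rho\;g_{\rh^a}.
\end{equation}
This metric has constant curvature $-1$, because $(\rho,x,y)\mapsto(x\sinh\rho,\,y\cosh\rho)\in\rrr^{m+1}\times\rrr^{a,1}$ is an isometry onto an open subset of the hyperboloid $\rh^{N+1}$.

\subsection{Geometry of star-shaped hypersurfaces}

An invariant star-shaped hypersurface is a graph $\mm=\{r=\varphi(x)\}$, where $\varphi$ is a positive invariant function on $\sss^m$. The same equation defines a hypersurface $\mm^*$ of the space \eqref{gstar}, which we call the \emph{tube} of $\varphi$.

\begin{Lemma}\label{tube}
Let $v=\sqrt{1+|\nabla\varphi|^2}$. Both $\mm$ and $\mm^*$ have mean curvature
\begin{equation}\label{H}
H=\sinh\varphi\,\dv\frac{\nabla\varphi}v+\frac{\hat H}v,\qquad\text{where}\quad \hat H=m\cosh\varphi+\frac a{\cosh\varphi}\ge N .
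\end{equation}
\end{Lemma}
\begin{proof}
Since $\nabla\varphi$ is horizontal, in both metrics the level sets of $\varphi(x)-r$ have outer unit normal
\begin{equation}\label{nu}
\nu=\frac{\sinh r}v\,(\nabla\varphi-\partial_r).
\end{equation}
Both metrics have volume density $\mu(r)=\sinh^{-m-1}r\,\coth^ar$ with respect to the product measure. In both cases, therefore, the divergence of $\nu$ is
\[
\sinh r\,\dv\frac{\nabla\varphi}v-\frac{(\mu\sinh r)'}{v\mu},
\]
which is \eqref{H} at $r=\varphi$. Finally, $\hat H-N=(\cosh\varphi-1)(m-a/\cosh\varphi)\ge0$.
\end{proof}

\subsection{Evolution equations}

By \eqref{nu}, up to tangential diffeomorphisms the flow \eqref{flow} is the equation
\begin{equation}\label{G}
\partial_t\varphi=G(\varphi,\nabla\varphi,\nabla^2\varphi):=-v\sinh\varphi\;\Phi(H),
\end{equation}
with $H$ given by \eqref{H}. It is parabolic because $\Phi'<0$. By the standard local theory (\cite[Chapter 2]{Ge1}, \cite[Chapter 8]{Lu}), every positive $C^3$ initial datum with $H>0$ has a unique solution with $\varphi>0$ and $H>0$ on a maximal interval $[0,T)$, and $\partial_t\varphi$, $\nabla^2\varphi$ are locally H\"older continuous. Equation \eqref{G} is invariant under \emph{all} rotations of $\sss^m$. In particular, by uniqueness, the solution stays $\sss^a$-invariant.

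From now on $X$ ranges over the Killing fields $x_i\partial_j-x_j\partial_i$, $i<j$, of $\sss^m$. They satisfy $\sum_X\omega(X)^2=|\omega|^2$ for every covector $\omega$. Difference quotients and Schauder estimates show that, for $t>0$, the functions $\partial_t\varphi$ and $X\varphi$ are $C^2$ in space and $C^1$ in time. By \eqref{G} so is $H$. This justifies the computations below when $\psi$ is only $C^2$.

\begin{Lemma}\label{evol}
Along \eqref{G} the following hold.
\begin{itemize}
\item[(1)] At a spatial maximum of $H$ we have $\partial_tH\le-2(H-N)\Phi(H)$.
\item[(2)] The functions $w=\partial_t\varphi$ and $w=X\varphi$ solve the linearized equation $\partial_tw=G^{ij}w_{ij}+G^iw_i+G_\varphi w$, and
\[
G_\varphi\le-\Phi(H)-(H-N)\Phi'(H).
\]
\end{itemize}
\end{Lemma}
\begin{proof}
(1) The tubes $\mm_t^*\subset\rh^{N+1}$ move with normal speed $\Phi(H)$. Let $\Delta^*$ be their Laplacian and $A^*$ their second fundamental form. At a maximum of $H$ the tangential motion does not contribute, so the variation formula for the mean curvature \cite{HP} reads
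\[
\partial_tH=-\Delta^*\Phi(H)-(|A^*|^2-N)\Phi(H).
\]
At that point $\Phi(H)$ has a minimum, and $|A^*|^2-N\ge H^2/N-N\ge2(H-N)$.

(2) The first claim follows from the invariance of \eqref{G} under time translations and rotations. Differentiating \eqref{H} in $\varphi$, with $\nabla\varphi$ and $\nabla^2\varphi$ fixed, gives $v\sinh\varphi\,H_\varphi=vH\cosh\varphi-N-a\tanh^2\varphi$. Hence, by \eqref{Phi},
\[
G_\varphi=-v\cosh\varphi\,(\Phi+H\Phi')+(N+a\tanh^2\varphi)\Phi'\le-(\Phi+H\Phi')+N\Phi' .\qedhere
\]
\end{proof}

\subsection{Linear estimates}

We use three classical estimates on $\sss^m$. Let $A=(A^{ij})$ be symmetric, with eigenvalues in $[\Lambda^{-1},\Lambda]$. In the first two estimates, $\alpha\in(0,1)$ and $C$ depend only on $m$ and $\Lambda$, and $\alpha$ may be decreased.
\begin{itemize}
\item \emph{De Giorgi--Nash} \cite[Theorem 8.24]{GT}. If $\dv(A\nabla w)=\dv Y$, then $\|w\|_{C^\alpha}\le C(\sup|w|+\sup|Y|)$.
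\item \emph{Krylov--Safonov} \cite{KS}, see also \cite[Theorem 7]{An}. If $\partial_sw-A^{ij}w_{ij}-b^iw_i=h$ on $\sss^m\times[s_0-R^2,s_0]$, with $R\le1$ and $R|b|\le\Lambda$, then
\[
\|w(\cdot,s_0)\|_{C^\alpha}\le CR^{-\alpha}\big(\sup|w|+R^2\sup|h|\big).
\]
This is the interior estimate, applied on cylinders of radius $R$.
\item \emph{Schauder} \cite[Chapter 6]{GT}, \cite[Chapter IV]{LSU}. If $A^{ij}w_{ij}=h$, then $\|w\|_{C^{2,\alpha}}\le C(\sup|w|+\|h\|_{C^\alpha})$, where $C$ also depends on $\|A\|_{C^\alpha}$. For a linear uniformly parabolic equation, a bound on $w$ and H\"older bounds on the coefficients and the right hand side give H\"older bounds on $w$, $\nabla w$, $\nabla^2w$ and $\partial_sw$ away from the initial time.
\end{itemize}

\section{First order estimates}\label{1st}

The next proposition completes the proof of part (1) of Theorem \ref{main}.

\begin{Proposition}\label{first}
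On $\sss^m\times[0,T)$ we have
\[
c\le H\le C,\qquad ce^{-t}\le\varphi\le Ce^{-t},\qquad|\nabla\varphi|\le Ce^{-t}.
\]
\end{Proposition}
\begin{proof}
Lemma \ref{evol} (1) gives $H\le H_0:=\max\{N,\max H(\cdot,0)\}$, and then
\begin{equation}\label{Hup}
H-N\le Ce^{-\gamma t},\qquad\gamma=2\Phi(H_0).
\end{equation}
Therefore $\partial_t\log\varphi\le-\Phi(H)\le-1+Ce^{-\gamma t}$, and so $\varphi\le Ce^{-t}$. At a spatial minimum of $\varphi$ we have $v=1$ and $H\ge\hat H\ge N$. There $\partial_t\log\varphi\ge-\sinh\varphi/\varphi\ge-1-Ce^{-2t}$, and so $\varphi\ge ce^{-t}$.

By Lemma \ref{evol} (2), $G_\varphi\le-1$ where $H\le N$, and $G_\varphi\le-1+C(H-N)$ where $N\le H\le H_0$. By \eqref{Hup}, then, $G_\varphi\le-1+Ce^{-\gamma t}$ everywhere. The maximum principle for the linearized equation gives
\[
|\partial_t\varphi|+|X\varphi|\le Ce^{-t}.
\]
This contains the gradient bound. It also gives $\Phi(H)\le|\partial_t\varphi|/\varphi\le C$, whence $H\ge c$ by \eqref{Phi}.
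\end{proof}

\section{Higher order estimates and long time existence}\label{2nd}

We rescale the graph and change the time:
\[
u=e^t\varphi,\qquad s=1-e^{-2t},\qquad\ep=1-s=e^{-2t}.
\]
Thus $s\in[0,S)$, where $S=1-e^{-2T}\le1$. By Proposition \ref{first}, $c\le u\le C$ and $|\nabla u|\le C$. In this section we prove the following result, which contains part (2) of Theorem \ref{main}.

\begin{Proposition}\label{second}
We have $T=\infty$. As $s\to1$, $u$ converges in $C^3(\sss^m)$ to a positive invariant function $u_1$. If $\psi$ is smooth near $N$, it converges in $C^\infty(\sss^m)$.
\end{Proposition}

We first write the equation for $u$. Since $\varphi=\sqrt\ep\,u$, the quantities
\[
v=\sqrt{1+\ep|\nabla u|^2},\qquad\lambda:=\frac{\sinh(\sqrt\ep\,u)}{\sqrt\ep},\qquad\hat H
\]
are smooth functions of $(\ep,u,\nabla u)$ up to $\ep=0$, where they equal $1$, $u$ and $N$. Hence
\[
p:=\frac{u-v\lambda}\ep,\qquad q:=\frac{\hat H/v-N}\ep
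\]
are also smooth up to $\ep=0$. By \eqref{H},
\begin{equation}\label{Q}
Q:=\frac{H-N}\ep=\lambda\dv\frac{\nabla u}v+q=\lambda A^{ij}u_{ij}+q,\qquad A^{ij}=\frac1v\Big(\sigma^{ij}-\frac{\ep u^iu^j}{v^2}\Big).
\end{equation}
Equation \eqref{G} reads $2\ep u_s=u-v\lambda\Phi(H)$, that is,
\begin{equation}\label{F}
u_s=\ff(\ep,u,\nabla u,\nabla^2u):=\tfrac12\big(v\lambda\,\Theta(\ep,Q)+p\big),
\end{equation}
where
\[
\Theta(\ep,Q)=\frac{1-\Phi(N+\ep Q)}\ep=-\int_0^Q\Phi'(N+\ep\xi)\,d\xi .
\]
By Proposition \ref{first}, the argument $N+\ep\xi$ stays in a fixed compact subinterval of $(0,\infty)$. Therefore
\begin{equation}\label{Theta}
c\le\Theta_Q\le C,\qquad c|Q|\le|\Theta|\le C|Q|,\qquad|\Theta_\ep|\le CQ^2 .
\end{equation}

Put $k=1+|\nabla^2u|$. By \eqref{Q}, $Q$ and its partial derivatives in $\ep$, $u$ and $\nabla u$ are bounded by $Ck$. Write $\ff^{ij}$ and $\ff^i$ for the partial derivatives of $\ff$ in $u_{ij}$ and $u_i$. Then \eqref{Theta} gives
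\begin{equation}\label{struct}
c\,\sigma^{ij}\le\ff^{ij}\le C\sigma^{ij},\qquad|\ff^i|+|\ff_u|\le Ck,\qquad|\ff|\le Ck,\qquad|\ff_\ep|\le Ck^2 .
\end{equation}
Let $Lw=w_s-\ff^{ij}w_{ij}-\ff^iw_i$. Differentiating \eqref{F} along $X$ and in $s$, we find
\begin{equation}\label{L}
L(Xu)=\ff_u\,Xu,\qquad|Lu_s|=|\ff_u\ff-\ff_\ep|\le Ck^2 .
\end{equation}

\begin{Lemma}\label{speed}
We have $|u_s|+|Q|\le C$. In particular $|H-N|\le Ce^{-2t}$.
\end{Lemma}
\begin{proof}
We have $|\nabla u|^2=\sum_X(Xu)^2$. Since $\nabla(Xu)-\nabla^2u(X,\cdot)$ is bounded, we also have $\sum_X|\nabla(Xu)|^2\ge\frac12|\nabla^2u|^2-C$. By \eqref{struct} and \eqref{L},
\[
L|\nabla u|^2=2\ff_u|\nabla u|^2-2\sum_X\ff^{ij}(Xu)_i(Xu)_j\le C-ck^2 .
\]
So $L(\pm u_s+B|\nabla u|^2)\le C$ for a large constant $B$. The time interval has length at most $1$, hence the maximum principle bounds $|u_s|$. Then \eqref{F} bounds $\Theta$, and \eqref{Theta} bounds $Q$.
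\end{proof}

\begin{Lemma}\label{c2a}
There is $\alpha\in(0,1)$ such that $\|u(\cdot,s)\|_{C^{2,\alpha}}\le C$ for $S/2\le s<S$.
\end{Lemma}
\begin{proof}
At each time $u$ solves the elliptic equation
\begin{equation}\label{ell}
\dv\frac{\nabla u}v=A^{ij}u_{ij}=h,\qquad h:=\frac{Q-q}\lambda,
\end{equation}
and $h$ is bounded by Lemma \ref{speed}. Applying the Killing field $X$ gives $\dv(A\nabla(Xu))=\dv(hX)$. By the De Giorgi--Nash estimate $\nabla u$ is bounded in $C^\alpha(\sss^m)$, uniformly in time. Hence so are $A$, $v$, $\lambda$, $p$ and $q$.

Fix $S'\in(S/2,S)$ and let $K\ge1$ be the maximum of $k$ on $\sss^m\times[0,S']$. The constants below do not depend on $S'$. We apply the Krylov--Safonov estimate to $u_s$ with $R=\sqrt S/(2K)$. By Lemma \ref{speed}, \eqref{struct} and \eqref{L}, the quantities $|u_s|$, $R|\ff^i|$ and $R^2|Lu_s|$ are bounded by $C$ up to time $S'$. So, after decreasing $\alpha$ if necessary,
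\[
\|u_s(\cdot,s)\|_{C^\alpha}\le CK^\alpha\qquad\text{for }S/2\le s\le S'.
\]
The same bound holds for $\Theta$ by \eqref{F}, for $Q$ because $\Theta_Q\ge c$, and therefore for $h$. The Schauder estimate for \eqref{ell} yields
\begin{equation}\label{Ka}
\|u(\cdot,s)\|_{C^{2,\alpha}}\le CK^\alpha\qquad\text{for }S/2\le s\le S'.
\end{equation}
Since $k$ is bounded on $\sss^m\times[0,S/2]$, it follows that $K\le C+CK^\alpha$. As $\alpha<1$, we get $K\le C$, and \eqref{Ka} is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
By Lemma \ref{speed}, $u$ is uniformly Lipschitz in $s$, so it converges uniformly as $s\to S$. Interpolation with Lemma \ref{c2a} gives
\[
\|u(\cdot,s)-u(\cdot,s')\|_{C^2}\le C|s-s'|^{\alpha/(2+\alpha)}\qquad\text{for }s,s'\in[S/2,S).
\]
Since $\Phi\in C^2$, the coefficients of the equation $L(Xu)=\ff_u\,Xu$ are thus uniformly H\"older continuous on $\sss^m\times[S/2,S)$. By the parabolic Schauder estimate, $u(\cdot,s)$ stays bounded in $C^{3,\beta}$ as $s\to S$, for some $\beta>0$. Hence it converges in $C^3$. If $S<1$, the limit has $\varphi>0$ and $H>0$ by Proposition \ref{first}, and the solution continues beyond $T$. So $S=1$, that is, $T=\infty$.

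Now let $\psi$ be smooth near $N$. By Lemma \ref{speed}, for $s$ close to $1$ the arguments of $\ff$ lie in a compact set near which $\ff$ is smooth, $\ep=0$ included. Suppose that the space derivatives of $u$ of order at most $j$, $j\ge2$, are uniformly H\"older continuous near $s=1$. Then so is $L(X_1\cdots X_{j-1}u)$, which by \eqref{F} is a smooth function of $x$, $\ep$ and these derivatives. The Schauder estimate gives the same property for $j+1$. By induction all space derivatives are bounded near $s=1$, and the convergence is smooth.
\end{proof}

\section{Convergence and curvature of the induced metric}\label{conv}

For a positive function $w$ on $\sss^m$ we set
\[
f[w]=-\log w-\frac1N\log\int_{\sss^m}w^{-N}d\sigma .
\]
Part (3) of Theorem \ref{main} follows from Proposition \ref{second} and the next statement.

\begin{Theorem}
The metrics $\tilde g_t$ converge to $e^{2f}\sigma_\kkk$ with $f=f[u_1]$.
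\end{Theorem}
\begin{proof}
By \eqref{gbar},
\[
\ep g_t=\frac{\ep\,du^2+\sigma|_{\mathcal H}+\coth^2\!\varphi\;\sigma|_{\mathcal V}}{\lambda^2},\qquad
\ep^{N/2}|\mm_t|=\int_{\sss^m}\frac{v\cosh^a\varphi}{\lambda^N}\,d\sigma .
\]
Moreover $\tilde g_t=(\ep^{N/2}|\mm_t|)^{-2/N}\ep g_t$. The claim follows because $\ep\to0$, $\varphi\to0$, $v\to1$ and $\lambda\to u_1$.
\end{proof}

The examples come from the fact that, up to scaling, every invariant conformal factor is uniformly close to the limit of some flow.

\begin{Proposition}\label{dense}
Let $u_0$ be a smooth positive invariant function on $\sss^m$. For small $\delta>0$, the hypersurface $\mm^\delta=\{r=\sqrt\delta\,u_0\}$ is mean convex. If $e^{2f_\delta}\sigma_\kkk$ is the limit metric of its evolution, then $f_\delta\to f[u_0]$ uniformly as $\delta\to0$.
\end{Proposition}
\begin{proof}
Let $\eta=\frac12\min u_0$. Evaluate $Q$ and $\ff$ on the functions $u_0+\xi$, where $\xi\in[-\eta,\eta]$ is a constant. By \eqref{Q}, $Q$ is bounded uniformly in $\xi$ and $\ep\in[0,1]$. So there are $\delta_0\in(0,1)$ and $B>0$, depending only on $u_0$ and $\psi$, such that on these functions
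\[
N/2\le N+\ep Q\le2N\quad\text{and}\quad|\ff|\le B\qquad\text{for }\ep\le\delta_0 .
\]
Let $\delta<\min\{\delta_0,\eta/B\}$. Taking $\xi=0$ and $\ep=\delta$, we see that $\mm^\delta$ is mean convex.

The flow is autonomous, so we may start it from $\mm^\delta$ at time $t=-\frac12\log\delta$. Then $u=e^t\varphi$ solves \eqref{F} for $1-\delta\le s<1$, with initial value $u_0$. At a spatial maximum of $u-u_0$ we have $\nabla u=\nabla u_0$ and $\nabla^2u\le\nabla^2u_0$. As long as $|u-u_0|\le\eta$, at such a point
\[
u_s\le\ff(\ep,u,\nabla u_0,\nabla^2u_0)\le B .
\]
In the same way $u_s\ge-B$ at a spatial minimum. Hence $|u-u_0|\le B\delta<\eta$ for all $s<1$, and in the limit $|u_1-u_0|\le B\delta$. Since $f_\delta=f[u_1]$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)]
The function $|z_1|^2$, where $z_1$ is the first coordinate of $\kkk^n$, is invariant and not constant on $\sss^m$. So a large multiple $\bar f$ of it satisfies $\Delta\bar f>\kappa_0$ on some open set. Choose a smooth $\chi\ge0$ supported in that set, with $\int\chi\,d\sigma=1$, and apply Proposition \ref{dense} to $u_0=e^{-\bar f}$. Since $f[u_0]-\bar f$ is constant,
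\[
\int\chi\,\Delta f_\delta\,d\sigma=\int f_\delta\,\Delta\chi\,d\sigma\ \longrightarrow\ \int\chi\,\Delta\bar f\,d\sigma>\kappa_0\qquad\text{as }\delta\to0 .
\]
By Lemma \ref{yam}, the scalar curvature of $e^{2f_\delta}\sigma_\kkk$ is not constant for any small $\delta$. As $|\mm^\delta|\to\infty$, infinitely many of these initial data are pairwise noncongruent.
\end{proof}

\begin{Remark}\label{reg}
We justify the claim of the Introduction that, if all the flows $F$ of Theorem \ref{main} are smooth, then $\psi$ is smooth near $N$. For a smooth flow, both $H$ and $\psi\circ H=|\partial_tF|^{-1}$ are smooth. It is therefore enough to find an initial datum with a point where $H=N$ and $\nabla H\ne0$, since $H$ is a local coordinate there. At $\ep=0$, \eqref{Q} becomes
\[
Q=u\Delta u+\tfrac{m-a}2u^2-\tfrac N2|\nabla u|^2 .
\]
Take $u_0=U(|z_1|^2)$ with $U>0$, $U(\frac12)=1$ and $U'(\frac12)=0$. Choose $U''(\frac12)$ so that $Q=0$ where $|z_1|^2=\frac12$, and then $U'''(\frac12)$ so that $\nabla Q\ne0$ there. This transversal zero persists for small $\ep=\delta$, so $\mm^\delta$ has the required point.
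\end{Remark}

\end{document}
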